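\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}{Question}

\title{Hilbert's tenth problem for modular functions, and the elementary theory of compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove undecidability results for fields of complex meromorphic functions in one variable, algebraic over $\C(z)$, without any predicate for evaluation or order. The rational numbers are positive-existentially definable in the field of modular functions $\C(j(\tau),j(2\tau),j(3\tau),\dots)$, over the language of rings with a symbol for $j$. By the recent negative solution of Hilbert's Tenth Problem over $\Q$, the problem is therefore unsolvable for this field. We also show that one fixed positive-existential formula defines any prescribed set of integers in a suitable multiquadratic extension of $\C(z)$. Finally, no algorithm decides whether a sentence of the language of rings holds for the meromorphic functions of every compact Riemann surface. The cases of $\C(z)$ itself and of entire functions remain open.
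\end{abstract}

\tableofcontents

\section{Introduction}

Hilbert's Tenth Problem (H10) for a ring is the question whether an algorithm can tell which systems of polynomial equations are solvable in that ring. For $\Z$ the answer is negative, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}. A negative answer for $\Q$ appeared in a 2026 preprint of OpenAI \cite{OpenAI}.

This paper is about complex functions of a single variable. Let $j$ be the modular invariant, a function on the upper half-plane, and put
$$
\M_0=\C(j(\tau),j(2\tau),j(3\tau),\dots).
$$
This is the union of the function fields of the modular curves $X_0(N)$, and it is algebraic over $\C(j)$.

\begin{theorem}\label{A}\
\begin{enumerate}
\item The set $\Q$ is positive-existentially definable in $\M_0$, over the language of rings with a constant symbol for $j$. Hence, by \cite{OpenAI}, H10 for $\M_0$ with coefficients in $\Z[j]$ is unsolvable.
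\item The set of sentences of the language of rings that hold in the field of meromorphic functions of every compact Riemann surface is undecidable. It is not even recursively enumerable.
\end{enumerate}
\end{theorem}

Concretely, item 1 says that no algorithm can tell whether a system of polynomial equations over $\Z[j]$ has a solution in meromorphic functions on some $X_0(N)$. Item 2 says that the theory of complex algebraic function fields in one variable has no recursive axiomatization. Both follow from Theorem \ref{main} below. We first recall what is known.

Write $L_r$ for the language of rings and $L_z=L_r\cup\{z\}$. Among rings of functions, H10 is known to be unsolvable in the following cases, with suitable coefficients.
\begin{enumerate}
\item $\C[z]$ and $\R(z)$, by Denef \cite{Denef}, and $\mathbb F_q(z)$ for odd $q$, by Pheidas \cite{Pheidas}.
\item Function fields of dimension at least $2$ over $\C$, by Kim and Roush \cite{KR} and Eisentr\"ager \cite{Eis}.
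\item Holomorphy rings of curves in characteristic $0$ that are not fields, by Moret-Bailly and Shlapentokh \cite{MBS}, and rings of exponential polynomials, by Chompitaki, Garcia-Fritz, Pasten, Pheidas and Vidaux \cite{CGPPV}.
\item Function fields of curves over a large field $K$ with $K(\sqrt{-1})$ not algebraically closed, by Daans \cite{Daans}.
\item Complex meromorphic functions of at least two variables, in a language with a predicate for evaluation at a point, by Pheidas and Vidaux \cite{PV}.
\end{enumerate}
The proofs all detect, in some form, the behaviour of a function at a place. In a field this is usually done with quadratic forms or central simple algebras. By Tsen's theorem these tools give nothing in an algebraic extension of $\C(z)$. Pheidas and Vidaux single out the lack of a definition of order as the main obstacle for $\C(z)$, where even the decidability of the full first-order theory is open.

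Another line of work uses maps from a curve to constant curves. Duret \cite{Duret} and Pierce \cite{Pierce} used them to study elementary equivalence of function fields. Pheidas publicised the fact that the set CM of singular moduli is definable in $\C(z)$, as a possible route to undecidability. Scanlon \cite{Scanlon} gives the details, also for the isogeny relation, and shows that $(\C,+,\cdot,\mathrm{CM})$ is in fact decidable. Recently Dembner and Franklin \cite{DF} proved that $\C(z)$ has the strict order property; see also \cite{CFTY}. As far as we know, no undecidability result has been available for the class of complex function fields in one variable, or for a classical field algebraic over $\C(z)$.

Let $\M$ be the field of all modular functions, that is, the union of the function fields of the curves $X(N)$. In subfields of $\M$ we interpret the symbol $z$ as $j-1728$. This has the same expressive power as a symbol for $j$.

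\begin{theorem}\label{main}
There are positive-existential $L_z$-formulas $\rho(x)$, $\delta(x)$ and $L_r$-formulas $\rho^*(x)$, $\delta^*(x)$ with the following properties.
\begin{enumerate}
\item Let $F$ be any field with $\M_0\subseteq F\subseteq\M$. Then $\rho^*$ defines $\Q$ in $F$, so the $L_r$-theory of $F$ is undecidable. If $z$ is not a square in $F$, then $\rho$ defines $\Q$ in $F$.
\item For every $S\subseteq\Z$ there is a field $F_S$, generated over $\C(z)$ by square roots of polynomials, such that $\delta$ defines $S$ in $F_S$ and $\delta^*$ defines $S$ in $F_S(\sqrt z)$. If $S$ is finite, then $F_S$ is finite over $\C(z)$. In particular, H10 for $F_\Z$ with coefficients in $\Z[z]$ is unsolvable.
\item From $P\in\Z[x_1,\dots,x_n]$ one can compute an $L_r$-sentence $\Theta_P$ as follows. If $P$ has a zero in $\N^n$, then $\Theta_P$ holds in the function field of some compact Riemann surface. If $\Theta_P$ holds in the function field of a surface of genus $g$, then $P$ has a zero in $\{0,\dots,g-1\}^n$.
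\end{enumerate}
\end{theorem}

The condition on $z$ in item 1 holds whenever all functions in $F$ have period $1$. So it holds for $\M_0$ and for the union of the function fields of the curves $X_1(N)$. The preprint \cite{OpenAI} is used only for the last sentence of Theorem \ref{A}(1). Nothing else in the paper depends on it.

Our method neither defines a valuation nor evaluates a function at a point. It reads arithmetic from the elliptic curves that occur in the Jacobian of the field itself. It does not settle the two best known problems of the area, namely the decidability of $\C(z)$ and H10 for entire functions of one variable. The fields we use have unbounded degree over $\C(z)$. This leaves the following questions.

\begin{question}
Is there a $d$ such that $\delta^*$ defines arbitrarily long segments $\{0,\dots,n\}$, and Formula \eqref{kappa} below defines $\C$, in extensions of $\C(z)$ of degree at most $d$? Such extensions are uniformly interpretable in $\C(z)$, so a positive answer would make $\C(z)$ undecidable.
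\end{question}

\begin{question}
Is $\Z$ positive-existentially definable in $\M_0$ over $L_z$? Is $\Q$ positive-existentially definable in $\M$ over $L_z$?
\end{question}

\section{Sketch of proof and Notation}

All fields $F$ below are algebraic extensions of $\C(z)$. For $a\in\C$, let $E_a$ be a complex elliptic curve with $j$-invariant $a$. We write $a\sim b$ when $E_a$ and $E_b$ are isogenous. A point of $E_a(F)$ is \emph{non-constant} if it is not in $E_a(\C)$.

\begin{notation}\
\begin{itemize}
\item $\Ell(F)$ is the set of $a\in\C$ such that $E_a(F)$ has a non-constant point.
\item When $z$ is not a square in $F$, $\Tw(F)$ is the set of $a\in\C$ such that the equation
\begin{equation}\tag{T}\label{T}
zy^2=x^3+Ax+B
\end{equation}
has a solution in $F$ with $y\ne0$. Here $Y^2=X^3+AX+B$ is a model of $E_a$ over $\C$.
\item $\lambda(x)=2x+\frac12$.
\item For $p=2,3,5$ we fix a field isomorphism $\C\cong\overline{\Q}_p$. We write $v_p$ for the resulting valuation on $\C$, with $v_p(p)=1$.
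\end{itemize}
\end{notation}

Equation \eqref{T} is a quadratic twist of a constant curve, like the Manin--Denef equation used in \cite{Denef,PV}. In those papers the curve is fixed, and the integers come from its solutions. Here the curve varies, and we only ask whether a solution exists. Once the constants are definable, $\Ell(F)$ is first-order definable and $\Tw(F)$ is positive-existentially definable. The twist is what removes the need to say ``non-constant''.

Both sets are unions of isogeny classes, so at first sight they know a number only up to isogeny. In Section \ref{seciso} we remove this ambiguity. By Tate's uniformisation, $\lambda$ sends distinct $2$-adic integers to non-isogenous curves. So a few conditions such as $x\in\Tw(F)$ and $\lambda(x)\in\Tw(F)$ can determine $x$ exactly.

In Section \ref{secmod} we treat modular functions. By the modularity theorem every rational number lies in $\Tw(\M_0)$. In the other direction, an elliptic factor of a modular Jacobian is isogenous to all of its conjugates. Together with Section \ref{seciso}, this isolates $\Q$.

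In Section \ref{secquad} we build multiquadratic fields whose elliptic factors are exactly the ones we prescribe. A monodromy argument excludes unwanted factors. The formulas are written down in Section \ref{seclogic}.

\section{The equation $zy^2=x^3+Ax+B$ and isogeny classes}\label{seciso}

\subsection{Elliptic factors}

When $z$ is not a square in $F$, we write $P\mapsto\bar P$ for the action of the non-trivial automorphism of $F(\sqrt z)/F$ on points.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item We have $a\in\Ell(F)$ if and only if $E_a$ is an isogeny factor of the Jacobian of some subfield of $F$ that is finite over $\C(z)$. So $\Ell(F)$ is a union of isogeny classes. If $F$ is a function field of genus $g$, there are at most $g$ of them.
\item Assume that $z$ is not a square in $F$. Then $a\in\Tw(F)$ if and only if there is a non-constant $P\in E_a(F(\sqrt z))$ with $\bar P=-P$. So $\Tw(F)$ is a union of isogeny classes, contained in $\Ell(F(\sqrt z))$.
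\end{enumerate}
\end{lemma}
\begin{proof}
A non-constant point over the function field of a curve is a non-constant morphism from that curve to $E_a$. Item 1 follows from the universal property of the Jacobian and Poincar\'e's reducibility theorem.

For item 2, let $(x,y)$ solve \eqref{T} with $y\neq0$. The point $P=(x,y\sqrt z)$ satisfies $\bar P=-P$. It is non-constant, since otherwise $y\sqrt z\in\C$ and $\sqrt z\in F$. Conversely, a non-constant point with $\bar P=-P$ has the form $(x,y\sqrt z)$ with $x,y\in F$. Here $y\ne0$, because points of order $2$ are constant. Finally, an isogeny defined over $\C$ commutes with conjugation and with $-1$, and it sends non-constant points to non-constant points.
\end{proof}

\subsection{Isogenies near the cusp}

We use two classical facts about elliptic curves over $\overline{\Q}_p$. First, the $j$-invariant is integral if and only if the curve has potentially good reduction, and this property is invariant under isogeny \cite[VII.5.5, VII.7.2]{Sil1}. Second, if $v_p(a)<0$, then $E_a$ is the Tate curve with parameter
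$$
q(a)=a^{-1}+744a^{-2}+\cdots\in a^{-1}+a^{-2}\,\Z[[a^{-1}]]
$$
(see \cite[V.5]{Sil2}). By a theorem of Tate, two such curves $E_a$ and $E_b$ are isogenous if and only if $q(a)^m=q(b)^n$ for some positive integers $m,n$ \cite[IV, A.1.1]{Serre}.

\begin{lemma}\label{rigid}
Let $a,b,x,x'\in\C$.
\begin{enumerate}
\item If $a\sim b$, then $v_p(a)\ge0$ if and only if $v_p(b)\geq0$.
\item If $a\sim b$, $v_2(a)<0$ and $v_2(b/a-1)>1$, then $a=b$.
\item If $v_2(x)\ge0$, $v_2(x')\ge0$ and $\lambda(x)\sim\lambda(x')$, then $x=x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is the first fact above.

In item 2 we have $v_2(a)=v_2(b)$, so $q(a)$ and $q(b)$ have the same positive valuation. Hence $m=n$ in Tate's relation, and $\zeta=q(a)/q(b)$ is a root of unity. The series for $q$ gives $q(a)-q(b)=(a^{-1}-b^{-1})u$ with $v_2(u)=0$. Therefore
$$
v_2(\zeta-1)=v_2(a^{-1}-b^{-1})-v_2(b^{-1})=v_2(b/a-1)>1.
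$$
Every root of unity $\zeta\ne1$ has $v_2(\zeta-1)\le1$. So $q(a)=q(b)$, and $a=b$.

For item 3, note that $v_2(\lambda(x))=-1$ and that
$$
\frac{\lambda(x')}{\lambda(x)}-1=\frac{4(x'-x)}{1+4x}
$$
has valuation at least $2$. Now apply item 2.
\end{proof}

The same facts provide a definition of the constants. Consider the formula
\begin{equation}\label{kappa}
\kappa(x):\qquad\exists y\,\exists w\ \bigl(w^2+1=0\ \wedge\ y^2=x^3+wx+1\bigr).
\end{equation}
Every complex number satisfies it.

\begin{lemma}\label{constants}
If every element of $\Ell(F)$ is isogenous to its complex conjugate, then $\kappa$ defines $\C$ in $F$.
\end{lemma}
\begin{proof}
The curves $y^2=x^3\pm ix+1$ have the complex conjugate invariants
$$
\frac{\mp6912\,i}{27\mp4i}.
$$
We have $6912=2^8\cdot3^3$ and $(27-4i)(27+4i)=5\cdot149$, and $v_5$ takes integer values on $\Q(i)^\times$. So exactly one of the two invariants is $v_5$-integral. By Lemma \ref{rigid}(1) they are not isogenous, so neither belongs to $\Ell(F)$. Hence all $F$-points of both curves are constant.
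\end{proof}

\subsection{Recovering numbers from isogeny classes}

\begin{notation}
For $T\subseteq\C$ and $S\subseteq\Z$, put
\begin{align*}
R(T)&=\{0\}\cup\{x\in\C^\times\colon x,\ \lambda(x),\ \lambda(1/x)\in T\},\\
D(T)&=\{x\in\C\colon x,\ x+\tfrac13,\ \lambda(x)\in T\},\\
J_S&=\{s,\ s+\tfrac13,\ \lambda(s)\colon s\in S\}.
\end{align*}
\end{notation}

\begin{lemma}\label{decodeQ}
Assume that $\Q\subseteq T$, and that $a\sim\sigma(a)$ for all $a\in T$ and all automorphisms $\sigma$ of $\C$. Then $R(T)=\Q$.
\end{lemma}
\begin{proof}
Clearly $\Q\subseteq R(T)$. Let $x\in R(T)$ be non-zero, let $\sigma$ be an automorphism of $\C$, and put $x'=\sigma(x)$. Then
$$
x\sim x',\qquad\lambda(x)\sim\lambda(x'),\qquad\lambda(1/x)\sim\lambda(1/x').
$$
By the first relation and Lemma \ref{rigid}(1), either $x$ and $x'$ are both $v_2$-integral, or $1/x$ and $1/x'$ are. Lemma \ref{rigid}(3), applied to the second or the third relation, gives $x=x'$. So $x$ is fixed by every automorphism of $\C$, and is therefore rational.
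\end{proof}

\begin{lemma}\label{decodeS}
Let $S\subseteq\Z$, and let $T$ be the union of the isogeny classes of the elements of $J_S$. Then $D(T)=S$.
\end{lemma}
\begin{proof}
Clearly $S\subseteq D(T)$. Every element of $J_S$ is integral for at least one of $v_2$ and $v_3$. By Lemma \ref{rigid}(1), the same is true of every element of $T$.

Let $x\in D(T)$, and suppose that $v_2(x)<0$. Since $x\in T$, we get $v_3(x)\ge0$. Then $x+\frac13$ is an element of $T$ that is integral for neither valuation, which is impossible. So $v_2(x)\ge0$, and $v_2(\lambda(x))=-1$.

The only elements of $J_S$ that are not $v_2$-integral are the $\lambda(s)$. Hence $\lambda(x)\sim\lambda(s)$ for some $s\in S$, and $x=s$ by Lemma \ref{rigid}(3).
\end{proof}

\begin{lemma}\label{segment}
Assume that $T$ meets at most $g$ isogeny classes, and that $x-1\in D(T)$ for every non-zero $x\in D(T)$. Then $D(T)\subseteq\{0,\dots,g-1\}$.
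\end{lemma}
\begin{proof}
Let $x\in D(T)$ lie outside $\{0,\dots,g-1\}$. Then $x-n\in D(T)$ for $0\le n\le g$. If $v_2(x)\ge0$, the $g+1$ numbers $\lambda(x-n)$ lie in $T$. They are pairwise non-isogenous by Lemma \ref{rigid}(3), a contradiction.

If $v_2(x)<0$, then $x$ is not an integer, so $x-2n\in T$ for all $n\in\N$. For $n\neq n'$ we have
$$
v_2\left(\frac{x-2n'}{x-2n}-1\right)=v_2(2(n-n'))-v_2(x)>1.
$$
So these numbers are pairwise non-isogenous by Lemma \ref{rigid}(2), again a contradiction.
\end{proof}

\section{Elliptic factors of modular curves}\label{secmod}

\subsection{Conjugates of a factor}

We use the Eichler--Shimura decomposition. The Jacobian $J_1(M)$ of $X_1(M)$ is isogenous to a product of abelian varieties $A_f$ defined over $\Q$, and each algebra $\mathrm{End}(A_f)\otimes\Q$ contains a number field $K_f$ of degree $\dim A_f$. See \cite[Section 7.5]{Shimura} and \cite[Section 6.6]{DS}. The next lemma is well known from Ribet's work on $\Q$-curves \cite{Ribet}. We include its short proof.

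\begin{lemma}\label{upper}
If $a\in\Ell(\M)$, then $a\sim\sigma(a)$ for every automorphism $\sigma$ of $\C$.
\end{lemma}
\begin{proof}
If $E_a$ has complex multiplication, then $E_{\sigma(a)}$ has complex multiplication by the same field, so the two curves are isogenous. Assume now that $\mathrm{End}(E_a)=\Z$.

If a function $h(\tau)$ is invariant under $\Gamma(N)$, then $h(N\tau)$ is invariant under $\Gamma_1(N^2)$. Hence $E_a$ is an isogeny factor of some $J_1(N^2)$, and so of some $A_f$ over $\C$. Let $m$ be its multiplicity in $A_f$. The matrix algebra $M_m(\Q)$ is a quotient of the endomorphism algebra of $A_f$ over $\C$, so $K_f$ embeds in $M_m(\Q)$. This gives $\dim A_f=[K_f:\Q]\le m$, and $A_f$ is isogenous to $E_a^m$. As $A_f$ is defined over $\Q$, it is also isogenous to $E_{\sigma(a)}^m$.
\end{proof}

\subsection{A twisted modular parametrisation}

Let $s=E_6/\eta^{12}$, where $E_6$ is the normalised Eisenstein series of weight $6$ and $\eta$ is Dedekind's function. Then
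$$
s^2=j-1728=z\qquad\text{and}\qquad s(\tau+1)=-s(\tau).
$$
The group $\SL_2(\Z)$ acts on $s$ through its unique character of order $2$, which is trivial on $\Gamma(2)$. Thus $\sqrt z=s$ belongs to $\M$, but to no field of functions of period $1$.

We use the modularity theorem \cite{BCDT} in the following form. For every elliptic curve $E$ over $\Q$, with invariant differential $\omega$, there are $N\ge1$ and a morphism $\phi\colon X_0(N)\to E$ such that
$$
\phi^*\omega=c\sum_{n\ge1}a_ne^{2\pi in\tau}\,d\tau,\qquad c\ne0,\quad a_1=1.
$$

\begin{lemma}\label{lower}
We have $\Q\subseteq\Ell(\M_0)$ and $\Q\subseteq\Tw(\M_0)$.
\end{lemma}
\begin{proof}
Let $a\in\Q$. Choose an elliptic curve $E$ over $\Q$ with invariant $a$, and take $N$ and $\phi$ as above. The existence of $\phi$ gives $a\in\Ell(\M_0)$.

Put $\Gamma'=\Gamma_0(2N)\cap\Gamma(2)$. This subgroup has index $2$ in $\Gamma_0(2N)$, and the other coset contains $\tau\mapsto\tau+1$. So the function field of $\Gamma'$ is $\C(X_0(2N))(s)$, and its conjugation over $\C(X_0(2N))$ is induced by $\tau\mapsto\tau+1$.

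The map $Q(\tau)=\phi(\tau/2)$ is invariant under $\Gamma'$, because
$$
\begin{pmatrix}\alpha&\beta\\ \gamma&\epsilon\end{pmatrix}\in\Gamma'
\quad\text{implies}\quad
\begin{pmatrix}\alpha&\beta/2\\ 2\gamma&\epsilon\end{pmatrix}\in\Gamma_0(N).
$$
It is therefore a point of $E(\M_0(s))$. The point $P=Q-\bar Q$ satisfies $\bar P=-P$, and
$$
P^*\omega=\frac c2\sum_{n\ge1}\bigl(1-(-1)^n\bigr)a_ne^{\pi in\tau}\,d\tau .
$$
This is non-zero since $a_1=1$, so $P$ is non-constant. By Lemma \ref{basic}(2), $a\in\Tw(\M_0)$.
\end{proof}

\section{Fields with prescribed elliptic factors}\label{secquad}

\subsection{Simple Jacobians}

The proof of the next lemma is the classical irreducibility argument for vanishing cycles.

\begin{lemma}\label{simple}
Let $k\subset\C$ be a countable algebraically closed field. Let $G,H\in k[U,V]$ be squarefree binary forms, with $\deg G=4$ and with $\deg H$ even and positive. If the entries of $\gamma\in\GL_2(\C)$ are algebraically independent over $k$, then the curve
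$$
C_\gamma\colon\quad y^2=(G\circ\gamma)(U,V)\cdot H(U,V)
$$
has genus at least $2$ and its Jacobian is simple.
\end{lemma}
\begin{proof}
Let $Z_G$ and $Z_H$ be the sets of zeros of $G$ and $H$ in $\mathbb P^1(\C)$. The curves $C_\gamma$ form a smooth family over
$$
\mathcal U=\{\gamma\in\GL_2\colon\gamma(Z_H)\cap Z_G=\emptyset\}.
$$
There are at least six branch points. They are labelled, throughout $\mathcal U$, by the disjoint union $Z=Z_G\sqcup Z_H$. Recall that $H_1(C_\gamma,\Z/2)$ is the group of subsets of $Z$ of even cardinality, modulo complementation. The intersection number of two classes is the parity of the intersection of the subsets \cite[Chapter IIIa, \S\S2 and 6]{Mumford}.

For $e\in Z_G$ and $e'\in Z_H$, the equation $\gamma(e')=e$ defines an irreducible divisor of $\GL_2$. Different pairs give different divisors. So, at a general point of this divisor, the branch points labelled $e$ and $e'$ collide and no others do. By the Picard--Lefschetz formula, the monodromy group of the family contains a transvection
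\begin{equation}\label{transv}
\xi\longmapsto\xi\pm2\langle\xi,c_{ee'}\rangle c_{ee'},
\end{equation}
where the vanishing cycle $c_{ee'}\in H_1(C_\gamma,\Z)$ reduces modulo $2$ to $\{e,e'\}$.

The pairs $\{e,e'\}$ are the edges of a connected graph on $Z$. This has two consequences. First, the $c_{ee'}$ span $H_1(C_\gamma,\Z/2)$, hence also $H_1(C_\gamma,\Q)$. Second, any two of them are joined by a chain of such cycles in which consecutive terms have odd intersection number.

Let $B$ be an abelian subvariety of the Jacobian of $C_\gamma$, and put $W=H_1(B,\Q)$. The intersection form is non-degenerate on $W$. The subvariety $B$ is defined over a finite extension of $k(\gamma)$, and $\gamma$ is a generic point of $\mathcal U$ over $k$. So $B$ spreads out over a finite \'etale cover of a dense open subset of $\mathcal U$. Hence $W$ is stable under a subgroup of finite index of the monodromy group. In particular it is stable under a non-trivial power of each transvection \eqref{transv}.

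It follows that each $c_{ee'}$ lies in $W$ or in $W^\perp$. By the second consequence above, they all lie in the same one of these two spaces. By the first, $W$ is $0$ or the whole of $H_1(C_\gamma,\Q)$.
\end{proof}

\subsection{Multiquadratic fields}

Fix a set $J\subseteq\Q$. For each $a\in J$, choose a squarefree binary quartic form $G_a$ over $\overline\Q$ such that the curve $y^2=G_a$ has invariant $a$. Choose matrices $\gamma_a\in\GL_2(\C)$ all of whose entries, as $a$ runs over $J$, are algebraically independent over $\Q$. Put $g_a(z)=(G_a\circ\gamma_a)(z,1)$.

The $g_a$ are squarefree polynomials of degree $4$. They are prime to $z$ and to each other, since the roots of $g_a$ are transcendental over the field generated by the other matrices. We set
$$
F(J)=\C(z)\bigl(\sqrt{zg_a(z)}\colon a\in J\bigr).
$$
The polynomials $z$ and $g_a$ are independent modulo squares. So $z$ is not a square in $F(J)$, and
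$$
F(J)(\sqrt z)=\C(z)\bigl(\sqrt z,\ \sqrt{g_a(z)}\colon a\in J\bigr).
$$

\begin{lemma}\label{prescribe}
Let $T$ be the union of the isogeny classes of the elements of $J$. Then
$$
\Tw(F(J))=\Ell\bigl(F(J)(\sqrt z)\bigr)=T.
$$
\end{lemma}
\begin{proof}
Let $a\in J$. Take as origin of the curve $y^2=g_a(x)$ one of its points with $y=0$. This gives a model of $E_a$ in which $-(x,y)=(x,-y)$. The point $P=(z,\sqrt{g_a(z)})$ is non-constant. It satisfies $\bar P=-P$, because $\sqrt{g_a}=\sqrt{zg_a}/\sqrt z$. By Lemma \ref{basic}(2),
$$
T\subseteq\Tw(F(J))\subseteq\Ell\bigl(F(J)(\sqrt z)\bigr).
$$

Now let $b$ belong to the last set. Then $E_b$ is an isogeny factor of the Jacobian of $\C(z)(\sqrt z,\sqrt{g_a}\colon a\in J_0)$ for some finite $J_0\subseteq J$. Decompose this Jacobian under the characters of the Galois group, which is an elementary abelian $2$-group. We see that it is isogenous to the product of the Jacobians of the quadratic subextensions. These are the curves
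$$
y^2=z^\epsilon\prod_{a\in I}g_a(z),\qquad\epsilon\in\{0,1\},\quad I\subseteq J_0,\quad(\epsilon,I)\ne(0,\emptyset).
$$
If $I=\emptyset$, the curve is rational. If $\epsilon=0$ and $I=\{a\}$, it is $E_a$. In all other cases, pick $a\in I$ and apply Lemma \ref{simple} with
$$
G=G_a,\qquad\gamma=\gamma_a,\qquad H=(UV)^\epsilon\prod_{a'\in I\setminus\{a\}}G_{a'}\circ\gamma_{a'},
$$
taking for $k$ the algebraic closure of the field generated by the entries of the other matrices. The Jacobian is then simple of dimension at least $2$, so it has no elliptic factor. Hence $b\sim a$ for some $a\in J_0$.
\end{proof}

\section{Logical consequences}\label{seclogic}

We now prove Theorems \ref{main} and \ref{A}. In a field, an inequation $u\neq0$ can be written as $\exists u'\ (uu'=1)$, and quotients can be removed by existential quantifiers. So we use both freely in positive-existential formulas. Let $\mathrm{mod}(a,A,B)$ be the formula
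$$
\kappa(A)\ \wedge\ \kappa(B)\ \wedge\ 4A^3+27B^2\ne0\ \wedge\ (4A^3+27B^2)\,a=6912A^3.
$$
Put
\begin{align*}
\mathrm{tw}(a)&:\quad\exists A,B,x,y\ \bigl(\mathrm{mod}(a,A,B)\wedge y\ne0\wedge zy^2=x^3+Ax+B\bigr),\\
\mathrm{ell}(a)&:\quad\exists A,B,x,y\ \bigl(\mathrm{mod}(a,A,B)\wedge\neg\kappa(x)\wedge y^2=x^3+Ax+B\bigr).
\end{align*}
If $\kappa$ defines $\C$ in $F$, then $\mathrm{ell}$ defines $\Ell(F)$. If moreover $z$ is not a square in $F$, then $\mathrm{tw}$ defines $\Tw(F)$. The formulas of Theorem \ref{main} are
\begin{align*}
\rho(x)&:\quad x=0\ \vee\ \bigl(x\neq0\wedge\mathrm{tw}(x)\wedge\mathrm{tw}(\lambda(x))\wedge\mathrm{tw}(\lambda(1/x))\bigr),\\
\delta(x)&:\quad\mathrm{tw}(x)\wedge\mathrm{tw}(x+\tfrac13)\wedge\mathrm{tw}(\lambda(x)).
\end{align*}
They are positive-existential over $L_z$. The $L_r$-formulas $\rho^*$ and $\delta^*$ are obtained from them by replacing $\mathrm{tw}$ with $\mathrm{ell}$.

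\begin{proof}[Proof of Theorem \ref{main}]
\emph{Item 1.} Let $\M_0\subseteq F\subseteq\M$. By Lemmas \ref{upper} and \ref{constants}, $\kappa$ defines $\C$ in $F$. By Lemma \ref{lower} we have
$$
\Q\subseteq\Ell(F)\subseteq\Ell(\M).
$$
So $\rho^*$ defines $R(\Ell(F))$, which is $\Q$ by Lemmas \ref{upper} and \ref{decodeQ}. The theory of $\Q$ is undecidable by J.~Robinson's theorem \cite{JR}, hence so is the theory of $F$.

Suppose that $z$ is not a square in $F$. Since $F(\sqrt z)\subseteq\M$, Lemmas \ref{lower} and \ref{basic}(2) give
$$
\Q\subseteq\Tw(\M_0)\subseteq\Tw(F)\subseteq\Ell(\M).
$$
So $\rho$ defines $R(\Tw(F))=\Q$ in the same way.

\emph{Item 2.} Take $F_S=F(J_S)$, which is finite over $\C(z)$ when $S$ is finite. By Lemma \ref{prescribe}, every element of $\Ell(F_S(\sqrt z))$ is isogenous to a rational number, and hence to its own complex conjugate. By Lemma \ref{constants}, $\kappa$ defines $\C$ in $F_S(\sqrt z)$ and in $F_S$. Lemmas \ref{prescribe} and \ref{decodeS} then show that $\delta$ defines $S$ in $F_S$ and that $\delta^*$ defines $S$ in $F_S(\sqrt z)$. For $S=\Z$, the unsolvability of H10 over $\Z$ \cite{DPR,Mat} transfers to $F_\Z$.

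\emph{Item 3.} Let $\Theta_P$ be the conjunction of the sentences
\begin{gather}
\forall x\ \bigl(\kappa(x)\rightarrow\exists y\,(\kappa(y)\wedge y^2=x)\bigr),\label{ax1}\\
\forall x\ \bigl(\delta^*(x)\rightarrow(x=0\vee\delta^*(x-1))\bigr),\label{ax2}\\
\exists x_1,\dots,x_n\ \bigl(\delta^*(x_1)\wedge\dots\wedge\delta^*(x_n)\wedge P(x_1,\dots,x_n)=0\bigr).\label{ax3}
\end{gather}
Suppose that $P$ has a zero with coordinates in $S=\{0,\dots,m\}$. The field $F_S(\sqrt z)$ is finite over $\C(z)$, so it is the function field of a compact Riemann surface. In this field $\kappa$ defines $\C$ and $\delta^*$ defines $S$. Hence $\Theta_P$ holds in it.

Conversely, suppose that $\Theta_P$ holds in a function field $F$ of genus $g$. By \eqref{ax1}, an element satisfying $\kappa$ is a $2^r$-th power for every $r$. Such an element has no pole, so it is constant. Thus $\kappa$ defines $\C$, and $\delta^*$ defines $D(\Ell(F))$. By Lemma \ref{basic}(1), $\Ell(F)$ meets at most $g$ isogeny classes. By \eqref{ax2} and Lemma \ref{segment}, we get $D(\Ell(F))\subseteq\{0,\dots,g-1\}$. Now \eqref{ax3} gives the required zero.
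\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
All functions in $\M_0$ have period $1$, so $z$ is not a square in $\M_0$, and $\rho$ defines $\Q$ there. Hence a polynomial $P$ over $\Z$ has a rational zero if and only if
$$
\exists x_1,\dots,x_n\ \bigl(\rho(x_1)\wedge\dots\wedge\rho(x_n)\wedge P(x_1,\dots,x_n)=0\bigr)
$$
holds in $\M_0$. Writing disjunctions as products turns this sentence effectively into a system of equations over $\Z[j]$. By \cite{OpenAI}, no algorithm decides whether a polynomial over $\Z$ has a rational zero. This proves item 1.

By Theorem \ref{main}(3), the sentence $\neg\Theta_P$ holds for all compact Riemann surfaces if and only if $P$ has no zero in $\N^n$. The set of such $P$ is not recursively enumerable \cite{DPR,Mat}. This proves item 2.
\end{proof}

Theorem \ref{main}(3) also shows that, among sentences satisfied by some compact Riemann surface, the least genus of such a surface is not bounded by any computable function of the sentence. Such a bound would give a computable bound for the least zero of $P$.

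\end{document}
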